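\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\p}{\mathbf{p}}

\title{Approximation Schemes without Utility Alignment:\\ Unit-Demand Pricing, Assortments, and Delegation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In utility configuration, a principal configures $n$ independent actions and an agent then picks a favorite. Special cases include unit-demand pricing, assortment optimization, and delegated choice. Bowers, Garbea, Pountourakis, and Taggart gave a PTAS for instances that satisfy a condition called utility alignment. We remove this condition whenever the principal is free to exclude actions, and we compute a $(1-\eps)$-approximation in time $N^{O(1/\eps)}$ on inputs of length $N$. With neither alignment nor exclusion, even an $n^{1-\gamma}$-approximation is NP-hard.

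We then determine which kind of approximation scheme each special case admits. Unit-demand pricing has an efficient PTAS, running in time $(1/\eps)^{O(1/\eps)}\poly(N)$, for both discrete and unbounded regular distributions. It has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Assortment optimization and delegated choice have no efficient PTAS unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

A seller who prices items, a retailer who stocks a shelf, and a manager who lists the actions an employee may take all face the same kind of problem. Each prepares options for an agent with random preferences, and each is paid according to the option that the agent likes best. We study the case in which the options are independent.

Bowers, Garbea, Pountourakis, and Taggart~\cite{BGPT} placed these problems in one framework and gave a polynomial-time approximation scheme (PTAS) for it. Their theorem raises two questions. First, it assumes that the optimal solution is \emph{utility aligned}, which must be verified for each application. Is this assumption needed? Second, the degree of the polynomial grows with $1/\eps$. Is there an efficient PTAS (EPTAS), with running time $f(\eps)\poly(N)$, or even a fully polynomial one (FPTAS)? For pricing, Chen et al.~\cite{CDPSY} already observed that their NP-hardness proof leaves room for an FPTAS. We answer both questions.

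The main idea is to measure the competition faced by an action while leaving that action out. Utility alignment says that the principal gains little when the agent's \emph{best} utility is unusually low. We only need that the principal gains little from an action when the best of the \emph{other} actions is unusually low. If actions can be excluded, this holds automatically, since otherwise deleting a random half of the actions would improve on the optimum.

\subsection{Utility Configuration}

\begin{definition}[\cite{BGPT}]
An instance of \emph{utility configuration} has $n$ actions, each with a finite list of configurations. Each configuration specifies an explicit discrete distribution over pairs $(u_i^A,u_i^P)$ of agent and principal utilities, with $u_i^P\ge0$. The principal picks one configuration per action, forming a vector $\C$. The pairs are drawn independently, and the agent takes the action with the largest $u_i^A$. The goal is to maximize the principal's expected utility from that action.
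\end{definition}

We write $N$ for the bit length of the input, $\C^*$ for an optimal solution, and $\OPT$ for its value. Ties favor the principal, and an action with $u_i^A=-\infty$ pays nothing. Actions are \emph{excludable} if each has a configuration in which $u_i^A=-\infty$ surely. An instance is \emph{$f(q)$-utility aligned} if, under $\C^*$, the utilities of the chosen action satisfy $\E[u^P\mid u^A\le u]\le f(\Pr[u^A\le u])\cdot\OPT$ for all $u$. The following three problems have excludable actions.

\paragraph{Delegated Choice.} Action $i$ has a random value $v_i\ge0$ and a fixed bias $b_i$. The principal permits a set of actions. The agent maximizes $v_i+b_i$ over this set, and the principal receives $v_i$.

\paragraph{Unit-demand Pricing.} Item $i$ has a random value $v_i\ge0$. The seller posts prices $p_i\in[0,\infty]$. Item $i$ is \emph{affordable} if $v_i\ge p_i$. The buyer purchases an affordable item maximizing $v_i-p_i$, if there is one, and pays its price.

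\paragraph{Assortment Optimization.} The prices are fixed, and the seller chooses which items to offer. The buyer may also have an outside option with an independent random utility.

\subsection{Main Results}

Our first theorem identifies the role of alignment. In a \emph{budgeted} instance, each configuration has a nonnegative cost, exclusion is free, and the total cost is bounded.

\begin{theorem}\label{thm:main}
A $(1-\eps)$-approximation for utility configuration can be computed deterministically in time $N^{O(1/\eps)}$ in each of the following cases:
\begin{enumerate}
\item[(a)] actions are excludable, with or without a budget;
\item[(b)] the instance is $c/q^{1-\gamma}$-utility aligned, for constants $c>0$ and $\gamma\in(0,1]$.
\end{enumerate}
On unrestricted instances, approximation within a factor $n^{1-\gamma}$ is NP-hard for every $\gamma>0$.
\end{theorem}

Case (a) makes no assumption about how the two utilities are related. Case (b) is the class for which~\cite{BGPT} state their PTAS. Their exponent is $\Theta(\eps^{-1}\log\eps^{-1})$ for $2$-aligned instances, and $\Theta(\eps^{-2})$ for assortment optimization and for delegation with an outside option. For pricing, we remove $\eps$ from the exponent of $N$ altogether.

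\begin{theorem}\label{thm:eptas}
Unit-demand pricing with independent discrete values has a deterministic $(1-\eps)$-approximation running in time $(1/\eps)^{O(1/\eps)}\poly(N)$. The same holds for independent regular distributions, possibly unbounded, given their medians and oracle access to their CDFs.
\end{theorem}

Neither theorem can be upgraded to a stronger kind of scheme.

\begin{theorem}\label{thm:nofptas}
Unit-demand pricing with independent values is strongly NP-hard, and has no FPTAS unless $\mathrm P=\mathrm{NP}$, even when every distribution has support size at most $7$.
\end{theorem}

\begin{theorem}\label{thm:noeptas}
Assortment optimization and delegated choice have no EPTAS unless $\mathrm{FPT}=\mathrm W[1]$, and no FPTAS unless $\mathrm P=\mathrm{NP}$. This holds with no budget and no outside option beyond buying nothing.
\end{theorem}

The reductions also bear on the exponents. A scheme with running time $f(\eps)N^{o(1/\eps)}$ in Theorem~\ref{thm:main}(a) would approximate balanced $k$-variable 2-CSPs, to within any constant fraction of the constraints, in time $f'(k)N^{o(k)}$. This would beat the exponent $k$ of exhaustive search (Appendix~\ref{app:assort}). Similarly, pricing with $\eps=\Theta(1/n)$ is as hard as approximating \textsc{Max-Cut} on $n$-vertex graphs of degree three (Appendix~\ref{app:pricing}). We state these as reductions and do not invoke the Exponential Time Hypothesis, a refutation of which has recently been announced (see the references in~\cite{Molter}). We do not determine the best possible function of $\eps$ in Theorem~\ref{thm:eptas}.

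\subsection{Structure of the Paper}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:ptas} gives the algorithm of Theorem~\ref{thm:main}, along with a faster variant for instances with few distinct agent utilities. Section~\ref{sec:apps} applies the former to delegation and assortments. Section~\ref{sec:pricing} applies the latter to prove Theorem~\ref{thm:eptas}. The hardness proofs are in the appendices.

\section{Related Work}\label{sec:related}

The closest work is~\cite{BGPT}. From it we take the model and the plan of guessing quantiles of the agent's utility and then running a dynamic program. That paper also uses exclusion, splitting the actions into two groups to derive alignment from a per-action alignment assumption. Our Lemma~\ref{lem:thin} can be seen as a leave-one-out version of that argument which needs no such assumption.

\paragraph{Unit-demand Pricing.} Chawla, Hartline, and Kleinberg~\cite{CHK} gave a constant approximation. Cai and Daskalakis~\cite{CD} gave an additive PTAS, a PTAS for monotone hazard rate distributions, and a quasi-polynomial scheme for regular ones. Chen et al.~\cite{CDPSY} proved NP-hardness for support size three. To our knowledge, the PTAS of~\cite{BGPT} is the best previous algorithm. We use the standard device of discounting prices to absorb rounding errors~\cite{BBHM,CHK,CD}, and a tail truncation in the spirit of~\cite{CD}. Chawla et al.~\cite{CCDH} give a PTAS for the related problem of pricing Pandora's boxes.

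\paragraph{Delegation and Assortment Optimization.} The delegation model is due to Khodabakhsh, Pountourakis, and Taggart~\cite{KPT}, who gave a $3$-approximation and proved NP-hardness. Assortment optimization with independent utilities generalizes the multinomial logit model~\cite{TR}, and was shown NP-hard in~\cite{BGPT}. Both hardness proofs start from \textsc{Partition}, so they do not rule out an FPTAS.

\paragraph{Stochastic Probing.} Choosing $k$ independent random variables to maximize the expected maximum admits an EPTAS~\cite{SS,MNPR}. Theorem~\ref{thm:noeptas} shows that this fails once the maximum is taken according to someone else's preferences. Liu~\cite{Liu} rules out an EPTAS for probing under two knapsack constraints. There the hardness comes from the constraints, whereas our instances have none.

\section{PTAS for Utility Configuration}\label{sec:ptas}

The algorithm guesses $O(1/\eps)$ thresholds, which cut the agent's utilities into bins. It credits an action only when all other actions fall in lower bins. We show that for the right thresholds this pessimistic objective loses little at the optimum. We then maximize it by dynamic programming.

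\subsection{Preprocessing}

In a \emph{leveled instance}, the agent utility of each realization is replaced by a level in $\{0,\dots,D\}$. The principal receives $u_i^P$ if action $i$ has a level strictly above all others, and receives nothing if the top level is tied. An excluded action has level $0$. We assume $n\ge2$.

An ordinary instance becomes a leveled one with $D\le N$ as follows. Give level $0$ to utility $-\infty$, and rank all other triples $(u_i^A,u_i^P,i)$ lexicographically. Different actions never share a positive level, so the objective is unchanged. Instances with ties will arise only in Section~\ref{sec:pricing}.

Given $\C$, let $G_i(t)$ be the probability that action $i$ has level at most $t$. Let $G_{-i}=\prod_{k\ne i}G_k$, and let $w_i(t)=\E[u_i^P\,\I[i\text{ has level }t]]$. For $\theta\in(0,1/2]$, the principal's utility and an inflated version of it are
\[
U(\C)=\sum_i\sum_{t=1}^D w_i(t)\,G_{-i}(t-1),\qquad
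\widehat U_\theta(\C)=\sum_i\sum_{t=1}^D w_i(t)\,G_{-i}(t-1)^{1-\theta}.
\]

\subsection{Replacing Utility Alignment}

The only structural fact we need is that $\widehat U_\theta(\C^*)=O(\OPT)$ for some constant $\theta$.

\begin{lemma}\label{lem:thin}
If a leveled instance has excludable actions, with or without a budget, then $\widehat U_{1/2}(\C^*)\le2\,\OPT$. In case (b) of Theorem~\ref{thm:main}, $\widehat U_{\gamma/2}(\C^*)=O(c/\gamma)\,\OPT$.
\end{lemma}
\begin{proof}
Starting from $\C^*$, exclude each action independently with probability $1/2$. The result is feasible, so
\[
\OPT\ \ge\ \frac12\sum_{i,t}w_i(t)\prod_{k\ne i}\frac{1+G_k(t-1)}2\ \ge\ \frac12\,\widehat U_{1/2}(\C^*).
\]
The middle expression is the expected utility of the random solution. The second inequality is AM--GM.

For case (b), let $G=\prod_kG_k$, and let $K(t)$ be the part of $U(\C^*)$ earned at levels up to $t$. Alignment gives $K(t)\le c\,G(t)^\gamma\,\OPT$ whenever $t$ is the last level with a given agent utility. Levels with equal agent utility are sorted by principal utility, so across them $K$ is a convex function of $G$. Since $x^\gamma$ is concave, the bound holds for all $t$.

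If $w_i(t)>0$, then no other action uses level $t$, and so $G(t)\le G_{-i}(t-1)$. Hence the terms of $U(\C^*)$ with $G_{-i}(t-1)\in(2^{-j-1},2^{-j}]$ sum to at most $c\,2^{-j\gamma}\OPT$. Passing to $\widehat U_{\gamma/2}$ multiplies them by at most $2^{(j+1)\gamma/2}$. Summing over $j\ge0$ finishes the proof.
\end{proof}

\subsection{Approximate Objective Function}

Let $T\subseteq\{0,\dots,D\}$ be a set of thresholds. Let $\tau(t)$ be the largest threshold strictly below $t$, if there is one. Define
\[
W_i(\tau)=\sum_{t:\,\tau(t)=\tau}w_i(t),\qquad U_T(\C)=\sum_{\tau\in T}\sum_iW_i(\tau)\,G_{-i}(\tau).
\]
Monotonicity of $G_{-i}$ gives $U_T(\C)\le U(\C)$ for every $\C$. For a bound in the other direction, one set of thresholds must approximate all $n$ functions $G_{-i}$ at once. Quantiles of the top \emph{two} order statistics achieve this.

\begin{lemma}\label{lem:thresholds}
For every $\C$, $\theta\in(0,1/2]$ and $\delta\in(0,1)$, there is a set $T$ with $|T|\le2/\delta$ and
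\[
U_T(\C)\ge U(\C)-(\delta/\theta)\,\widehat U_\theta(\C).
\]
If $\theta=1/2$, then in addition $\sum_i(1-G_i(\tau))\le16/\delta$ for all $\tau\in T$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_n$ be independent with CDFs $G_k^\theta$, and let $Y_1\ge Y_2$ be the two largest. Put $\Psi(t)=\Pr[Y_1\le t]+\Pr[Y_2\le t]$. Let $T$ consist of the levels $\min\{t:\Psi(t)\ge j\delta\}$ for integers $1\le j\le2/\delta$. Then $\Psi(t-1)-\Psi(\tau(t))<\delta$ for all $t\ge1$. Here and below, a function evaluated at an undefined $\tau(t)$ is read as $0$.

The variable $\max_{k\ne i}X_k$ has CDF $G_{-i}^\theta$ and always equals $Y_1$ or $Y_2$. Therefore $x=G_{-i}(t-1)$ and $y=G_{-i}(\tau(t))$ satisfy $x^\theta-y^\theta\le\delta$. By convexity of $z^{1/\theta}$,
\[
x-y\le\theta^{-1}x^{1-\theta}(x^\theta-y^\theta)\le(\delta/\theta)\,x^{1-\theta}.
\]
Multiplying by $w_i(t)$ and summing proves the first claim.

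For $\tau\in T$ we have $\Pr[Y_2\le\tau]\ge\delta/2$. The number of $k$ with $X_k>\tau$ has some mean $\mu$ and variance at most $\mu$. If $\mu\ge2$, Chebyshev's inequality gives $\delta/2\le\mu/(\mu-1)^2\le4/\mu$. Thus $\mu\le8/\delta$ in all cases. The second claim follows from $1-G_k\le2(1-\sqrt{G_k})$.
\end{proof}

\subsection{PTAS Description and Analysis}

Fix $T$. The \emph{signature} of a configured set $I$ of actions is the pair of vectors
\[
A_I(\tau)=\prod_{i\in I}G_i(\tau),\qquad B_I(\tau)=\sum_{i\in I}W_i(\tau)\prod_{k\in I\setminus\{i\}}G_k(\tau)\qquad(\tau\in T).
\]
The empty set has signature $(\mathbf 1,\mathbf 0)$, and $U_T=\sum_\tau B_{[n]}(\tau)$. Signatures of disjoint sets combine coordinatewise by the rule
\begin{equation}\label{eq:compose}
(A,B)\circ(A',B')=(AA',\ AB'+A'B).
\end{equation}
This rule is linear in $(A,B)$ with nonnegative coefficients, so the standard technique of trimming the state space~\cite{Woe} applies.

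\begin{proof}[Proof of Theorem~\ref{thm:main}, cases (a) and (b)]
If $\eps<1/N$, exhaustive search suffices. Otherwise let $\delta=\Theta(\eps)$ and try every $T$ with $|T|\le2/\delta$. Call two signatures \emph{similar} if, in each coordinate, both are zero or both have the same value of $\lfloor\log_{1+\delta/n}(\cdot)\rfloor$. For $i=1,\dots,n$, extend each stored configuration of $[i-1]$ in every way that respects the budget, and store a cheapest extension from each similarity class. Return the stored complete solution with the largest $U$, over all $T$.

By induction on $i$, using \eqref{eq:compose}, some stored configuration of $[i]$ costs no more than $\C^*$ does on $[i]$, and has a signature at least $(1+\delta/n)^{-i}$ times that of $\C^*$ on $[i]$. So the output has value at least $(1-\delta)U_T(\C^*)$ for every $T$. By Lemmas~\ref{lem:thin} and~\ref{lem:thresholds}, this is $(1-O(\delta))\OPT$ for some $T$.

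Nonzero coordinates lie between $2^{-\poly(N)}$ and $2^{\poly(N)}$. Hence there are $(N/\delta)^{O(1/\delta)}$ similarity classes, and $N^{O(1/\delta)}$ choices of $T$. The total time is $N^{O(1/\eps)}$.
\end{proof}

\subsection{A Faster Algorithm for Few Levels}

The algorithm above needs precision $\delta/n$ because it rounds $n$ times. We now process whole intervals of actions with a linear program, so that only $\poly(1/\delta)$ roundings are needed.

\begin{theorem}\label{thm:few}
For leveled instances with $D$ levels and excludable actions, a $(1-\eps)$-approximation can be computed deterministically in time $(D/\eps)^{O(1/\eps)}\poly(N)$.
\end{theorem}
\begin{proof}
The best single action is within a factor $n$ of $\OPT$. By trying $O(\log n)$ scales, we may assume $\OPT\in[1/2,1]$. Let $\delta=\Theta(\eps)$ be small and try every $T$ with $|T|\le2/\delta$.

We allow each action $i$ to draw its configuration independently from a distribution $x_i$. Then $G_i$ and $W_i$ are linear in $x_i$, and $U_T$ is multilinear. We can therefore make the $x_i$ deterministic one at a time without decreasing $U_T$. All signatures have coordinates in $[0,1]$, because excluding the actions outside $I$ shows that $\sum_\tau B_I(\tau)\le\OPT$.

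\emph{The algorithm.} A \emph{grid vector} is a pair $(a,b)\in[0,1]^T\times[0,1]^T$ whose coordinates are multiples of $\eta=\delta^8$. For each interval $I\subseteq[n]$ and each grid vector, test whether there are distributions $(x_i)_{i\in I}$ such that for all $\tau\in T$,
\begin{equation}\label{eq:lp}
1-\sum_{i\in I}(1-G_i(\tau))\ge a(\tau),\qquad \lambda(\tau)\sum_{i\in I}W_i(\tau)\ge b(\tau).
\end{equation}
Here $\lambda=\mathbf 1$ if $|I|=1$, and $\lambda=a$ otherwise. This is a linear program. By the union bound, any solution has signature at least $(a,b)$.

We fill a table indexed by a prefix $[i]$ and a grid vector. An entry holds a randomized configuration of $[i]$ whose signature is at least that vector. Start from the empty prefix with vector $(\mathbf 1,\mathbf 0)$. Extend each entry by each interval starting at $i+1$ and each grid vector for which \eqref{eq:lp} is feasible, combining the two vectors by \eqref{eq:compose} and rounding down. Finally, derandomize the entry for $[n]$ with the largest $\sum_\tau b(\tau)$, and return the best solution over all $T$. There are $(1/\delta)^{O(1/\delta)}$ grid vectors, which gives the running time.

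\emph{Analysis.} Take $T$ from Lemma~\ref{lem:thresholds} for $\C^*$ and $\theta=1/2$, so that $U_T(\C^*)\ge(1-4\delta)\OPT$. All quantities below refer to $\C^*$. The numbers $z_i=1-G_i(\min T)$ sum to at most $16/\delta$. So we can greedily cut $[n]$ into $O(\delta^{-3})$ intervals, each of which is a singleton or has $\sum_{i\in I}z_i\le\delta^2$.

For a singleton, let $(a_I,b_I)$ be its signature. For any other interval, let
\[
\sigma_I=\sum_{i\in I}(1-G_i)\le\delta^2,\qquad a_I=1-\sigma_I,\qquad b_I=a_I\sum_{i\in I}W_i.
\]
Since $1-\sigma_I\le A_I\le1-\sigma_I+\sigma_I^2/2$, we have
\[
(1-\delta^2\sigma_I)A_I\le a_I\le A_I,\qquad(1-\delta^2)B_I\le b_I\le B_I.
\]
The $\sigma_I$ sum to at most $16/\delta$. Hence the exact composition of the pairs $(a_I,b_I)$ has second component
\[
\sum_Ib_I\prod_{J\ne I}a_J\ \ge\ (1-17\delta)B_{[n]}.
\]

Rounding down first $a_I$ and then $b_I$ gives a grid vector within $O(\eta)$ of $(a_I,b_I)$ for which $\C^*$ satisfies \eqref{eq:lp}. Follow these vectors through the table. All coordinates lie in $[0,1]$, so after $j$ steps the rounding error is $O(j\eta)$ in each first coordinate and $O(j^2\eta)$ in each second coordinate. The total error in $\sum_\tau b(\tau)$ is $O(|T|\,\delta^{-6}\eta)=O(\delta)$. The output therefore has value $\OPT-O(\delta)$.
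\end{proof}

\section{Applications}\label{sec:apps}

Theorem~\ref{thm:main}(a) needs no problem-specific alignment proof. An independent outside option with utility $u_0$ cannot be excluded, but it can be absorbed as in~\cite{BGPT}: multiply the principal utility of each realization by $\Pr_{u_0}[u_i^A\ge u_0]$. This preserves the value of every solution, and we obtain the following.

\begin{corollary}
The following problems have a $(1-\eps)$-approximation in time $N^{O(1/\eps)}$, even with an independent random outside option and a cardinality or knapsack constraint:
\begin{enumerate}
\item assortment optimization with independent discrete utilities;
\item delegated choice in which the pairs $(v_i,b_i)$ are independent across actions, but each pair has an arbitrary discrete joint distribution.
\end{enumerate}
\end{corollary}

In particular, the second item allows the agent's and the principal's utilities to be negatively correlated.

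\section{Unit-demand Pricing}\label{sec:pricing}

We prove Theorem~\ref{thm:eptas} by reducing pricing to a leveled instance with only $\poly(1/\eps)\log n$ levels. Let $\Rev(\p)$ be the expected revenue of prices $\p$, and let $r_i(p)=p\Pr[v_i\ge p]$. The optimum lies between $\max_i\sup_pr_i(p)$ and $n$ times this number. By trying $O(\log n)$ scales, we may assume $\OPT\in[1/2,1]$. We also assume that $1/\eps\ge10$ is an integer.

Call an item \emph{rare} at a realization if $v_i\ge1/\eps$. Let $\mathcal E$ be the event that at least two items are rare. The next two lemmas hold for arbitrary independent distributions.

\begin{lemma}\label{lem:tail}
For all $x>0$, $\Pr[\max_iv_i\ge x]\le1/x$. For all $\p$, $\E\big[\I[\mathcal E]\max_ip_i\I[v_i\ge p_i]\big]\le4\eps$.
\end{lemma}
\begin{proof}
Pricing every item at $x$ proves the first claim. It follows that $\sum_i\Pr[i\text{ is rare}]\le-\ln(1-\eps)\le2\eps$, and so $\Pr[\mathcal E]\le2\eps^2$. Thus prices below $1/\eps$ contribute at most $2\eps$ to the expectation.

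Let $H$ be the set of items with finite price at least $1/\eps$. If only $H$ is offered, each of its items sells whenever it is affordable and no other item is rare. Hence $(1-\eps)\sum_{i\in H}r_i(p_i)\le1$. The event $\mathcal E$ requires some item other than $i$ to be rare, so $H$ contributes at most $\eps\sum_{i\in H}r_i(p_i)\le2\eps$.
\end{proof}

\begin{lemma}\label{lem:nudge}
Suppose $\p$ and $\p'$ offer the same items, and $0\le(1-\eps)p_j-p'_j\le\eps^2(p_j+1)$ for each offered item $j$. Fix the values. If under $\p$ item $i$ is affordable and its utility is within $\eps^2$ of the best, then under $\p'$ the buyer pays at least $(1-3\eps)p_i-3\eps$.
\end{lemma}
\begin{proof}
Item $i$ remains affordable, so the buyer purchases some item $j$. Adding $v_j-p_j'\ge v_i-p_i'$ to $v_i-p_i\ge v_j-p_j-\eps^2$ gives
\[
\eps p_j+\eps^2(p_j+1)\ge p_j-p_j'\ge p_i-p_i'-\eps^2\ge\eps p_i-\eps^2.
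\]
So $p_j\ge(p_i-2\eps)/(1+\eps)$. The claim follows from $p'_j\ge(1-\eps-\eps^2)p_j-\eps^2$.
\end{proof}

\subsection{Finite Value Distributions}\label{sec:finite}

Let $\bar v$ be the largest possible value. Finite prices above $\bar v$ are never needed. Let $\mathcal P$ consist of $\infty$ and the numbers $(1+\eps^2)^j-1\le\bar v$ for integers $j\ge0$, so that $|\mathcal P|=\poly(N,1/\eps)$. Given any $\p$, round each $(1-\eps)p_i$ down to $\mathcal P$. By Lemma~\ref{lem:nudge}, this loses $O(\eps)$ revenue.

We build a leveled instance whose actions are the items and whose configurations are the prices in $\mathcal P$. An unaffordable item has level $0$. An affordable item has principal utility $p_i$, and its level is the lexicographic rank of
\[
\Big(\min\{\lfloor(v_i-p_i)/\eps^2\rfloor,\ \eps^{-3}\},\ \ \min\{\lfloor p_i/\eps\rfloor,\ \eps^{-2}\},\ \ \min\{\xi_i,\ L\}\Big).
\]
Here $L=\lceil\eps^{-1}\ln(n/\eps)\rceil$, and the $\xi_i$ are independent nonnegative integers with $\Pr[\xi_i\ge\ell]=(1-\eps)^\ell$. Actions are excludable, and there are $D=O(\eps^{-6}\ln(n/\eps))$ levels.

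\begin{lemma}\label{lem:surrogate}
For all $\p\in\mathcal P^n$, we have $U(\p)\ge\Rev(\p)-O(\eps)$ and $\Rev((1-\eps)\p)\ge U(\p)-O(\eps)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tail}, the event $\mathcal E$ contributes at most $4\eps$ to $U(\p)$ and to $\Rev(\p)$. Fix values outside $\mathcal E$ at which the buyer purchases some item $i$ under $\p$. Only a rare item can reach the cap in the first or second coordinate, so these caps affect no comparison. Let $J$ be the set of affordable items whose first two coordinates are lexicographically largest. Item $i$ maximizes the first coordinate. Hence every $j\in J$ has $p_j\ge p_i-\eps$, and has utility within $\eps^2$ of the best.

Any winner in the leveled instance belongs to $J$, so Lemma~\ref{lem:nudge} gives the second inequality. For the first, it suffices to show that $J$ has a unique winner with probability at least $1-2\eps$. Suppose $|J|\ge2$, and let $Z_j=\max_{k\in J\setminus\{j\}}\xi_k$. Memorylessness gives
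\[
\sum_{j\in J}\Pr[\xi_j>Z_j]=(1-\eps)\sum_{j\in J}\Pr[\xi_j\ge Z_j]\ge1-\eps.
\]
The cap $L$ is reached with probability at most $n(1-\eps)^L\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}, discrete case]
Apply Theorem~\ref{thm:few} to the leveled instance to obtain $\p$, and output $(1-\eps)\p$. By Lemma~\ref{lem:surrogate}, the revenue is $\OPT-O(\eps)$. The running time is $(1/\eps)^{O(1/\eps)}(1+\ln n)^{k}\poly(N)$ for an integer $k=O(1/\eps)$. Since $x^k\le k!\,e^x$, we have $(1+\ln n)^k\le e\,k^kn$, which gives the stated bound.
\end{proof}

\subsection{Unbounded Regular Distributions}

A continuous distribution $F_i$ is regular if its revenue curve $qF_i^{-1}(1-q)$ is concave in $q$. Concavity implies that $\sup_pr_i(p)$ lies between half the median and the median, so we can again guess the scale.

\begin{lemma}\label{lem:regular}
For regular distributions, restricting finite prices to $[0,\eps^{-2}]$ loses $O(\eps)$ revenue.
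\end{lemma}
\begin{proof}
Let $\bar v=\eps^{-2}$. Given $\p$, let $H$ be the set of items with finite price above $\bar v$, and let $R$ be the revenue when $H$ is withheld. Then $\Rev(\p)\le R+\sum_{i\in H}r_i(p_i)$. Since $\Pr[v_i\ge\bar v]\le\eps^2$, concavity gives $r_i(\bar v)\ge(1-\eps^2)r_i(p_i)$ for $i\in H$.

Reprice the items of $H$ at $(1-\eps)\bar v$. With probability at least $1-2\eps^2$, independently of the other items, none of them is affordable. This event yields revenue at least $(1-2\eps^2)R$. Moreover, $i\in H$ sells whenever $v_i\ge\bar v$ and no other item is rare. This yields at least $(1-\eps)^2r_i(\bar v)$. These events are disjoint, which proves the lemma.
\end{proof}

To finish the proof of Theorem~\ref{thm:eptas}, run Section~\ref{sec:finite} with $\bar v=\eps^{-2}$. The leveled instance is determined by the CDFs at the $\poly(n,1/\eps)$ points $p+j\eps^2$, for finite $p\in\mathcal P$ and $0\le j\le\eps^{-3}$. Its principal utilities are at most $\eps^{-2}$, so oracle answers accurate to $\poly(\eps/n)$ suffice.

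\begin{thebibliography}{99}\small
\bibitem{AK} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science} 237, 2000.
\bibitem{BBHM} M.-F. Balcan, A. Blum, J. Hartline, and Y. Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{Journal of Computer and System Sciences} 74, 2008.
\bibitem{BGPT} R. Bowers, M. Garbea, E. Pountourakis, and S. Taggart. Polynomial-time approximation schemes via utility alignment: Unit-demand pricing and more. \emph{FOCS}, 2025. arXiv:2506.20030.
\bibitem{CD} Y. Cai and C. Daskalakis. Extreme-value theorems for optimal multidimensional pricing. \emph{FOCS}, 2011.
\bibitem{CCDH} S. Chawla, D. Christou, T. Dang, and Z. Huang. Pricing Pandora's boxes: Revenue maximization in sequential information acquisition. arXiv:2607.23359, 2026.
\bibitem{CHK} S. Chawla, J. Hartline, and R. Kleinberg. Algorithmic pricing via virtual valuations. \emph{EC}, 2007.
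\bibitem{CDPSY} X. Chen, I. Diakonikolas, D. Paparas, X. Sun, and M. Yannakakis. The complexity of optimal multidimensional pricing. \emph{SODA}, 2014.
\bibitem{DG} P. Diaconis and R. Graham. Spearman's footrule as a measure of disarray. \emph{Journal of the Royal Statistical Society B} 39, 1977.
\bibitem{DF} R. Downey and M. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoretical Computer Science} 141, 1995.
\bibitem{KPT} A. Khodabakhsh, E. Pountourakis, and S. Taggart. Simple delegated choice. \emph{SODA}, 2024.
\bibitem{Liu} Y. Liu. A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints. arXiv:2609.03685, 2026.
\bibitem{MNPR} A. Mehta, U. Nadav, A. Psomas, and A. Rubinstein. Hitting the high notes: Subset selection for maximizing expected order statistics. \emph{NeurIPS}, 2020.
\bibitem{Molter} H. Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080, 2026.
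\bibitem{SS} D. Segev and S. Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121.
\bibitem{TR} K. Talluri and G. van Ryzin. Revenue management under a general discrete choice model of consumer behavior. \emph{Management Science} 50, 2004.
\bibitem{Woe} G. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS Journal on Computing} 12, 2000.
\bibitem{Zuc} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing} 3, 2007.
\end{thebibliography}

\appendix
\section{Unrestricted Utility Configuration is Inapproximable}

We prove the last claim of Theorem~\ref{thm:main}. For every $\gamma>0$, approximating the maximum independent set within $n^{1-\gamma}$ is NP-hard~\cite{Zuc}. Given a graph on $[n]$, create an action for each vertex, with configurations \emph{on} and \emph{off}. For $0\le t\le n$, let $g_i(t)=n^{-2t-1}$ if $i$ is on and adjacent to $t$, and let $g_i(t)=n^{-2t}$ otherwise. This is strictly decreasing in $t$.

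For $t\in[n]$, action $i$ has a point mass of probability $g_i(t-1)-g_i(t)$. Its agent utility is $-t$ if $t=i$, and $-t+1/2$ otherwise. The remaining probability has agent utility $-n-1$. The principal's utility is zero except on the mass at $-i$ when $i$ is on. There we choose it so that utility times probability equals $n^{2i(n-1)}$.

When that mass is realized, it wins with probability $\prod_{k\ne i}g_k(i)=n^{-2i(n-1)-d(i)}$, where $d(i)$ counts the neighbors of $i$ that are on. So the principal's utility is $\sum_{i\text{ on}}n^{-d(i)}$. An independent set yields utility equal to its size. Conversely, given a solution of utility $x$, the on vertices with $d(i)=0$ form an independent set of size at least $x-1$. We thus find one of size $\max\{1,x-1\}\ge x/2$, and the claim follows. \qed

\section{Unit-demand Pricing has no FPTAS}\label{app:pricing}

\begin{lemma}\label{lem:cut}
There are constants $\lambda_0,C>0$ with the following property. Given an $n$-vertex graph of maximum degree three and $\lambda\le\lambda_0$, one can construct in polynomial time a pricing instance with supports of size at most $7$, such that any $(1-\eps)$-approximate pricing yields a cut within $C(\lambda n+\eps n^2/\lambda)$ edges of the maximum.
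\end{lemma}

\textsc{Max-Cut} is APX-hard on such graphs~\cite{AK}. Taking $\lambda=\Theta(1/n)$ and $\eps=\Theta(n^{-3})$ small enough recovers a maximum cut. All numbers in the instance are then ratios of polynomially bounded integers. This proves Theorem~\ref{thm:nofptas}. Taking $\lambda$ to be a small constant shows that $\eps=\Theta(1/n)$ already suffices to approximate \textsc{Max-Cut}.

\paragraph{Construction.}
Let $K$ be a large integer constant, $q=\lambda/n$, and $\Delta=Kq$. Constants in $O(\cdot)$ below do not depend on $K$ or $\lambda$. We choose $K$ first and $\lambda_0$ second.

There is an item for each vertex, with base price $b_i=1$ and bonus $g_i=-\deg(i)/2$. There is an item for each edge, with $b_i=2$ and $g_i=1$. The value of item $i$ is either $0$ or $b_i$ plus one of the following \emph{offsets}.
\begin{itemize}
\item \emph{Window atoms.} Number the incident edge--vertex pairs $t=1,2,\dots$, and let $z_t=(n+4+4t)\Delta$. For pair $t$, the vertex has offset $z_t$. The edge has offset $z_t+\Delta/2$ if the vertex is its first endpoint, and $z_t-\Delta/2$ otherwise. Each of these atoms has probability $q$.
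\item \emph{Anchor.} The offset is $2\Delta$ for a vertex and $4\Delta$ for an edge. Its probability is chosen so that the item's anchor and window atoms, called its \emph{heavy} atoms, have total probability $4q$.
\item \emph{Light atoms.} Offset $\Delta$ has probability $20q\Delta$. Offset $0$ has probability $(4q\Delta+20q\Delta^2-g_iq^2)/b_i$, which is positive and $O(q\Delta)$.
\end{itemize}
All offsets are at most $18K\lambda\le1/10$. The light atoms are chosen so that
\begin{equation}\label{eq:bonus}
r_i(b_i+\Delta)-r_i(b_i)=g_iq^2.
\end{equation}
Prices are \emph{canonical} if $p_i=b_i+s_i\Delta$ with $s_i\in\{0,1\}$. Under canonical prices all heavy atoms are affordable, and edge anchors have higher utility than vertex anchors. A heavy vertex atom and a heavy edge atom differ in utility by at least $\Delta/2$. Their order depends on $s$ only if they belong to the same window.

Let $A$ be the random set of items with nonzero value, so $\E|A|=O(\lambda)$. Let $\pay(\p)$ be the buyer's payment, and write
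\[
\Rev(\p)=\sum_ir_i(p_i)-\E[X_\p],\qquad X_\p=\sum_ip_i\I[v_i\ge p_i]-\pay(\p).
\]
We have $0\le X_\p\le3|A|$, and $X_\p=0$ if $|A|\le1$. Light atoms have total probability $O(\lambda\Delta)$. So realizations containing a light atom contribute $O(\lambda^2\Delta)$ to $\E[X_\p]$, for every $\p$. It remains to study \emph{collisions}, by which we mean realizations with $|A|\ge2$ and no light atom.

\begin{lemma}\label{lem:canon}
Given $\p$, let $\hat p_i=b_i$ if $p_i\le b_i$, and $\hat p_i=b_i+\Delta$ otherwise. Then $\Rev(\p)\le\Rev(\hat\p)+O(\lambda^2\Delta)$.
\end{lemma}
\begin{proof}
Let $d_i=\min\{1,|p_i-\hat p_i|\}$ if the anchor of $i$ is affordable at $p_i$, and $d_i=1$ otherwise. We first claim that
\begin{equation}\label{eq:standalone}
r_i(\hat p_i)-r_i(p_i)\ge qd_i/2.
\end{equation}
If $p_i\le b_i+\Delta$, then $p_i\le\hat p_i$, and both prices sell the same nonzero atoms, of total probability at least $4q$. If $p_i>b_i+\Delta$ and the anchor is affordable, then $d_i\le3\Delta$ and the difference is at least $20q\Delta-12q\Delta$. Otherwise $r_i(p_i)\le3q(b_i+1/10)$, while $r_i(\hat p_i)\ge4qb_i$. This proves \eqref{eq:standalone}.

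Now consider a collision. We have
\[
X_{\hat\p}-X_\p\le3\sum_{i\in A}d_i+\pay(\p)-\pay(\hat\p).
\]
Suppose the buyer pays a positive price for item $i$ under $\p$, and buys item $j$ under $\hat\p$. Then $p_i\le\hat p_i+d_i$. Also $\hat p_i\le\hat p_j+\Delta$, unless $i$ is an edge and $j$ is a vertex. In that case, which we call an \emph{inversion}, $\hat p_i\le\hat p_j+\Delta+1$. Hence
\begin{equation}\label{eq:collision}
X_{\hat\p}-X_\p\le4\sum_{i\in A}d_i+\Delta+\I[\text{inversion}].
\end{equation}

We bound inversions by total displacement, as in the Diaconis--Graham inequality~\cite{DG}. In an inversion, the vertex atom leads the edge atom under $\hat\p$ by a gap between $\Delta/2$ and $1$, and does not lead it under $\p$. The gap is therefore at most $d_i+d_j$. Charge this pair of atoms to the item $k\in\{i,j\}$ with the larger $d_k$, so that $\Delta/2\le\text{gap}\le2d_k$.

The vertex atom must be a window atom. Windows are $4\Delta$ apart, and the $O(n)$ edge anchors are at least $n\Delta$ below every window. So only $O(d_k/\Delta)$ pairs are charged to $k$. Each pair is realized with probability at most $2q^2$. An inversion thus has probability $O(q^2/\Delta)\sum_kd_k=O(q/K)\sum_kd_k$.

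An item takes part in a collision with probability $O(q\lambda)$, and a collision occurs with probability $O(\lambda^2)$. Combining \eqref{eq:standalone} and \eqref{eq:collision} gives
\[
\Rev(\p)-\Rev(\hat\p)\le\big(-\tfrac12+O(\lambda)+O(1/K)\big)\,q\sum_id_i+O(\lambda^2\Delta).
\]
The coefficient in parentheses is negative when $K$ is large and $\lambda$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Identify canonical prices with their vectors $s$. On a collision, $X_0-X_s$ equals the change in the base price of the purchased item, up to $O(\Delta|A|)$. This error has expectation $O(\lambda^2\Delta)$. The base price can change only if both atoms of some window are realized. The probability that this happens while a third item is in $A$ is $O(nq^2\lambda)=O(\lambda^2\Delta)$. For each window, its two atoms are realized alone with probability $q^2(1-O(\lambda))$.

For an edge $e=(u,v)$, the edge wins its first window exactly when $s_e\le s_u$, and wins its second exactly when $s_e<s_v$. Together with \eqref{eq:bonus}, this gives
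\begin{align*}
\Rev(s)-\Rev(0)&=q^2\sum_{e=(u,v)}\Big(\I[s_e\le s_u]+\I[s_e<s_v]-1+s_e-\frac{s_u+s_v}2\Big)\pm O(\lambda^2\Delta)\\
&=q^2\sum_{e=(u,v)}(2s_e-1)\,\frac{s_u-s_v}2\pm O(\lambda^2\Delta).
\end{align*}
The last sum is at most half the size of the cut defined by the vertex variables, with equality for the best choice of the $s_e$. Since $\OPT=O(\lambda)$, Lemma~\ref{lem:canon} turns a $(1-\eps)$-approximate pricing into a cut whose deficit is $O(\eps\lambda+\lambda^2\Delta)/q^2=O(\eps n^2/\lambda+K\lambda n)$.
\end{proof}

\section{Assortment Optimization and Delegation have no EPTAS}\label{app:assort}

A \emph{2-CSP} has $k$ variables over an alphabet $\Sigma$, and $m$ constraints. Each constraint $e$ is a predicate $\val_e:\Sigma^2\to\{0,1\}$ on two distinct variables. Let $\val(\boldsymbol\sigma)$ be the number of constraints satisfied by a labeling $\boldsymbol\sigma$. The CSP is \emph{balanced} if each variable $j$ lies in $d_j\le4m/k$ constraints.

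\begin{lemma}\label{lem:csp}
There are constants $\mu_0,C>0$ with the following property. Given a balanced 2-CSP, $\mu\le\mu_0$, and $\eps>0$, one can construct in polynomial time an instance of assortment optimization, or of delegated choice, such that any $(1-\eps)$-approximate solution yields a labeling within $C(\mu/k+\eps k/\mu^2)\,m$ constraints of the optimum.
\end{lemma}

The $k$-\textsc{Clique} problem is a balanced 2-CSP with $m=\binom k2$, and it is both NP-hard and W[1]-hard~\cite{DF}. Taking $\mu=\Theta(1/k)$ and $\eps=\Theta(k^{-5})$ small enough solves it exactly. This proves Theorem~\ref{thm:noeptas}. Taking $\mu$ to be a small constant and $\eps=\Theta(1/k)$ gives error $\gamma m$ for any fixed $\gamma>0$. This is the statement about exponents made in the introduction.

We first build an instance in which offering an item has a cost and the buyer has a random outside option. We then remove both features. All constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

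\subsection{An Instance with Costs}

We describe the items by a linearly ordered list of \emph{tickets}. A ticket of \emph{hazard} $h$ fires independently with probability $1-e^{-h}$. The buyer takes the offered item that owns the earliest fired ticket.

There is a \emph{low} item $(j,\sigma)$ of price $1$ for each variable $j$ and label $\sigma$. There is a \emph{high} item of price $2$ for each constraint $e=(j,j')$ and each pair of labels $\sigma,\sigma'$. We call $(j,\sigma)$ and $(j',\sigma')$ the two \emph{ends} of this high item. The list has three phases.

\paragraph{Phase I.} There are six passes, each with one window per variable. Odd passes list the variables in increasing order, and even passes in decreasing order. Number the windows $w=1,\dots,6k$, and let $j(w)$ be the variable of window $w$. In window $w$, each low item of $j(w)$ has a ticket of hazard $h_w$. Each high item with an end at $j(w)$ has a ticket of hazard $\mu/m$, which carries the label of that end.

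Within a window, tickets are sorted by increasing label in passes $1$ and $3$, and by decreasing label in passes $2$ and $4$. Among equal labels, high tickets come first. (Testing equality with two opposite orders is a standard device in parameterized reductions.) In passes $5$ and $6$, the low tickets of a window precede its high tickets. As a result, for an end $(j',\sigma')$ and a low item $(j,\sigma)$, the number of pairs of their tickets in which the high ticket comes first is
\begin{equation}\label{eq:count}
18+2\,\I[(j,\sigma)=(j',\sigma')]-\I[j=j'].
\end{equation}
Indeed, distinct passes contribute $15$. The pairs of passes $(1,2)$ and $(3,4)$ each contribute $1+\I[(j,\sigma)=(j',\sigma')]$. The pair $(5,6)$ contributes $1-\I[j=j']$.

The hazards $h_w$ are defined recursively by
\[
(1-e^{-h_w})\,e^{-H_w}=\frac\mu k,\qquad H_w=\sum_{w'<w}\Big(h_{w'}+\frac{\mu\,d_{j(w')}}m\Big).
\]
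For small $\mu$, induction gives $h_w\le2\mu/k$ and $H_w\le24\mu$. Let $g_w=k(h_w-h_{w-1})$, with $h_0=0$. Then $g_w\ge0$, $g_1=O(\mu)$, and $g_w=O(\mu^2/k)$ for $w>1$.

\paragraph{Phase II.} Each high item has a ticket of hazard $1/m$.

\paragraph{Phase III.} For $j=1,\dots,k$ in turn, each low item of $j$ has a ticket of hazard $1/k$, and these tickets are followed by \emph{slot} $j$. The outside option fires in exactly one slot. It picks slot $j$ with probability $o_j=\frac1{2k}+\frac12\I[j=k]$.

\medskip
Let $\rho(S)$ be the expected revenue of an assortment $S$. For a labeling $\boldsymbol\sigma$, let $S_{\boldsymbol\sigma}$ consist of the $k$ low items and $m$ high items that agree with it. Conversely, let $\boldsymbol\sigma_S$ be any labeling that gives $j$ the label $\sigma$ whenever $(j,\sigma)$ is the only low item of $j$ in $S$. Put $\kappa=\mu^2/(km)$.

\begin{lemma}\label{lem:core}
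There are efficiently computable numbers $\rho_0,\bar c_1,\bar c_2=O(1)$ and positive costs $c_i$, of order $\Theta(1/k)$ for low items and $\Theta(1/m)$ for high items, such that:
\begin{enumerate}
\item[(i)] Every $S$ satisfies $\rho(S)-\sum_{i\in S}c_i\le\rho_0+\kappa\val(\boldsymbol\sigma_S)$.
\item[(ii)] In every $S_{\boldsymbol\sigma}$, the low items cost $\bar c_1$ in total, the high items cost $\bar c_2-\kappa\val(\boldsymbol\sigma)$ in total, and $\rho(S_{\boldsymbol\sigma})=\rho_0+\bar c_1+\bar c_2-O(\mu^3/k^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $S$ has $a_j$ low items of variable $j$, $a$ low items in all, and $b$ high items. We measure its imbalance by
\[
\alpha_j=\frac{a_1+\dots+a_j-j}k,\qquad\beta=\frac bm-1,\qquad Q=\beta^2+\sum_jo_j\alpha_j^2.
\]
Let $E_0$ be the total hazard of $S$ in Phases I and II, and let $E_j=E_0+(a_1+\dots+a_j)/k$. Let $P_{\mathrm I}$ be the probability that a low item is bought in Phase I. The revenue is $2-\Pr[\text{low}]-2\Pr[\text{outside}]$. Phase III always ends in one of these two outcomes, so
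\begin{equation}\label{eq:rho}
\rho(S)=2-P_{\mathrm I}-F,\qquad F=e^{-E_0}+\sum_jo_je^{-E_j}.
\end{equation}
A bar will denote the value of a quantity when all $a_j=1$ and $b=m$.

Let $n_w=\sum_{w'\ge w}a_{j(w')}$ and $\nu_w=(n_w-\bar n_w)/k$. We have $\nu_1=6\alpha_k$. In general, $\nu_w$ is a bounded multiple of $\alpha_k$ plus either $\alpha_{j(w)}$ or $-\alpha_{j(w)-1}$, where $\alpha_0=0$. The bounds on $g_w$, followed by Cauchy--Schwarz, give
\begin{equation}\label{eq:nu}
\sum_wg_w\nu_w^2=O(\mu)\,Q,\qquad\Big(\sum_wg_w\nu_w\Big)^2=O(\mu^2)\,Q.
\end{equation}

\emph{Bounding $F$.} Summation by parts gives $E_0-\bar E_0=(1+12\mu)\beta+\sum_wg_w\nu_w$. Also $E_j-\bar E_j=E_0-\bar E_0+\alpha_j$. By \eqref{eq:nu}, for small $\mu$,
\[
(E_0-\bar E_0)^2+\sum_jo_j(E_j-\bar E_j)^2=\Omega(Q).
\]
Let $L_F(S)$ be the affine function obtained from $F$ by replacing each exponential with its tangent at $\bar E_j$. Since $\bar E_j\le3$ and $o_k\ge1/2$, the coefficients of $-L_F$ are positive, of order $\Theta(1/k)$ on low items and $\Theta(1/m)$ on high items. Suppose that $a/k+b/m\le\Lambda$, for a constant $\Lambda$ chosen below. Then all $E_j$ are $O(\Lambda)$, and strong convexity gives
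\begin{equation}\label{eq:F}
F\ge L_F(S)+c_\Lambda Q,
\end{equation}
where $c_\Lambda>0$ depends only on $\Lambda$.

\emph{Bounding $P_{\mathrm I}$.} Let $t$ range over the low tickets of $S$ in Phase I. Let $w(t)$ be the window of $t$, and let $H(t)$ be the total hazard of the tickets of $S$ before $t$. By the definition of $h_w$,
\begin{equation}\label{eq:tangent}
P_{\mathrm I}=\frac\mu k\sum_te^{H_{w(t)}-H(t)}\ge\frac\mu k\sum_t\big(1+H_{w(t)}-H(t)\big).
\end{equation}
The sum $\sum_tH(t)$ can be computed exactly:
\begin{equation}\label{eq:pairs}
\sum_tH(t)=\sum_w\frac{g_w}k\binom{n_w}2+\frac\mu m\big(36ab+M(S)\big),
\end{equation}
where
\[
M(S)=\sum_{\text{high }i\in S}\ \sum_{\text{ends }(j,\sigma)\text{ of }i}\big(2\,\I[(j,\sigma)\in S]-a_j\big).
\]
The first term of \eqref{eq:pairs} counts each pair of low tickets at the hazard of the earlier one. The second term follows from \eqref{eq:count}. Substituting $n_w=\bar n_w+k\nu_w$ and $ab=km(1+\alpha_k)(1+\beta)$ yields
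\begin{equation}\label{eq:P}
P_{\mathrm I}\ge L_P(S)-\frac\mu2\sum_wg_w\nu_w^2-36\mu^2\alpha_k\beta-\kappa M(S)\ge L_P(S)-O(\mu^2)Q-\kappa M(S).
\end{equation}
Here $L_P$ is affine, with coefficients $O(\mu/k)$ on low items and $O(\mu^2/m)$ on high items. The last step uses \eqref{eq:nu}.

\emph{Choosing the costs.} Write $2-L_F(S)-L_P(S)=\rho_0+\sum_{i\in S}\ell_i$. For small $\mu$, we have $\rho_0=O(1)$, and $\ell_i$ is positive, of order $\Theta(1/k)$ for low items and $\Theta(1/m)$ for high items. It does not depend on the labels of $i$. Set $c_i=\ell_i$ for a low item. For a high item with constraint $e$ and labels $\sigma,\sigma'$, set $c_i=\ell_i+\kappa(2-\val_e(\sigma,\sigma'))$.

Now choose $\Lambda$ so large that $a/k+b/m>\Lambda$ forces a total cost above $2-\rho_0$. Claim (i) is immediate for such $S$. Then choose $\mu_0$ so small that $c_\Lambda$ exceeds the $O(\mu^2)$ coefficient in \eqref{eq:P}. For all other $S$, \eqref{eq:rho}, \eqref{eq:F} and \eqref{eq:P} give
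\[
\rho(S)-\sum_{i\in S}c_i\le\rho_0+\kappa\Big(M(S)-\sum_{\text{high }i\in S}\big(2-\val_e(\sigma,\sigma')\big)\Big).
\]
The term of $M(S)$ for an end $(j,\sigma)$ equals $1$ if $(j,\sigma)$ is the only low item of $j$ in $S$. Otherwise it is at most $0$. So a high item contributes at most $0$ to the parenthesis unless both of its end terms equal $1$. In that case it agrees with $\boldsymbol\sigma_S$ and contributes $\val_e(\sigma,\sigma')$. Each constraint has at most one such item, which proves (i).

For $S=S_{\boldsymbol\sigma}$, we have $Q=0$, $F=L_F(S)$ and $M(S)=2m$. Moreover $H(t)-H_{w(t)}=O(\mu/k)$, because the CSP is balanced. So the slack in \eqref{eq:tangent} is $(\mu/k)\cdot6k\cdot O(\mu^2/k^2)=O(\mu^3/k^2)$. Let $\bar c_1$ be the sum of $\ell_i$ over the low items of $S_{\boldsymbol\sigma}$, and let $\bar c_2$ be the sum of $\ell_i+2\kappa$ over its high items. Neither depends on $\boldsymbol\sigma$, and (ii) follows.
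\end{proof}

\subsection{Removing the Costs and the Outside Option}

\begin{proof}[Proof of Lemma~\ref{lem:csp}]
We may assume that $\eps$ is below a small constant, since the claim is trivial otherwise.

\emph{Costs.} We simulate costs by letting each item occasionally divert the buyer from a premium item. Let $V$ be a large constant, and put
\[
\bar Z=V+\frac{\rho_0+\bar c_1+\bar c_2}2,\qquad\bar y=\frac{\bar c_1}{2\bar Z},\qquad\theta=\frac{e^{-\bar y}\bar Z}{e^{-\bar y}\bar Z-1},\qquad\bar x=\frac{\theta\bar c_2}{2\bar Z}.
\]
We choose $V$ so that $e^{-\bar y}\bar Z\ge2$. Before Phase I, insert a ticket of hazard $\theta c_i/(2\bar Z)$ for each high item. After these, insert a ticket of hazard $c_i/(2\bar Z)$ for each low item. After these, insert a ticket that fires with probability $1/2$ and belongs to a new \emph{premium} item of price $2V+2$.

Without the premium item, revenue is at most $2$. With it, let $x$ and $y$ be the total new hazards of the high and low items of $S$, and let $Z=V+\rho(S)/2$. The revenue is then
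\[
R(S)=2+e^{-x}(e^{-y}Z-1).
\]
The function $\phi(x,y,Z)=-x+\ln(e^{\ln Z-y}-1)$ is concave on its domain, because $\ln(e^u-1)$ is concave and increasing. Its gradient at $(\bar x,\bar y,\bar Z)$ is $(-1,-\theta,\theta/\bar Z)$. Let $\bar\phi=O(1)$ be its value there, and let $\theta'=\theta/(2\bar Z)=\Theta(1)$. The tangent plane at that point equals $\bar\phi+\theta'(\rho(S)-\sum_{i\in S}c_i-\rho_0)$. So Lemma~\ref{lem:core}(i) gives, for all $S$,
\begin{equation}\label{eq:upper}
R(S)-2\le\exp\big(\bar\phi+\theta'\kappa\val(\boldsymbol\sigma_S)\big).
\end{equation}
By Lemma~\ref{lem:core}(ii), the point $(x,y,Z)$ of $S_{\boldsymbol\sigma}$ is within $O(\mu^2/k)$ of $(\bar x,\bar y,\bar Z)$. There the tangent plane is accurate to $O(\mu^4/k^2)$, so
\begin{equation}\label{eq:lower}
R(S_{\boldsymbol\sigma})-2\ge\exp\big(\bar\phi+\theta'\kappa\val(\boldsymbol\sigma)-O(\mu^3/k^2)\big).
\end{equation}
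By \eqref{eq:upper} and \eqref{eq:lower}, an assortment whose revenue is within $O(\eps)$ of optimal yields a labeling whose deficit is
\[
O(\mu^3/k^2+\eps)/\kappa=O(\mu/k+\eps k/\mu^2)\,m.
\]

\emph{Outside option.} Add a large constant $P$ to every price, and turn the outside option into an ordinary item of price $P$. An assortment containing this item always makes a sale, so its revenue is exactly $P$ more than before.

Consider an assortment without this item, and let $z=e^{-x-y}$. The total hazard of each low or high item is at most a constant $\Lambda'$ times the hazard of its new ticket. So nothing is sold with probability at least $z^{\Lambda'}/2$. The premium item sells with probability at most $z/2$. The revenue is therefore at most $P+2+Vz-Pz^{\Lambda'}/2$. For a large enough constant $P$, this is below $P+2+e^{\bar\phi}/2$ for all $z\in(0,1]$. By \eqref{eq:lower}, such an assortment is not $(1-\eps)$-approximate. The optimal revenue is still $O(1)$, so the bound on the deficit stands.

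\emph{Value distributions.} Assign decreasing positive integers to the tickets and slots, in list order. Let $u_i$ be the integer of the earliest fired ticket or slot of item $i$. Give the item value $p_i+u_i$ if one fires, and value $0$ otherwise. This is an assortment instance with independent values of polynomial support size, in which buying nothing has utility $0$. Rounding the probabilities to rationals of polynomial length changes every revenue by at most $\eps$.

For delegated choice, give action $i$ bias $-p_i$. Give it value $p_i+\eta u_i$ if one of its tickets or slots fires, and value $0$ otherwise. Here $\eta>0$ is small enough that $\eta u_i\le\eps$ always. The agent selects the action with the earliest fired ticket or slot. If nothing fires, the principal receives $0$. So the principal's utility from every set is within $\eps$ of its assortment revenue, and the same conclusion holds.
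\end{proof}

\end{document}
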